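\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ee}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Isospectral groups from partial commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a continuum of pairwise non-quasi-isometric groups on which the simple random walks have the same return probabilities, and hence the same spectral measure. We also show that this measure detects neither finite presentability nor the homeomorphism type of the boundary of a hyperbolic group. The random walks are compared by means of quantum permutations whose entries satisfy the partial commutation relations studied by Speicher and Weber. The groups are told apart by torsion in their homology or cohomology.
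\end{abstract}

\maketitle

\section{Introduction}

Starting from Valette's question ``Can one hear the shape of a group?'' \cite{Val}, we ask how much of a group is determined by the return probabilities of its random walk. The setting is as follows. Let $G$ be a group with a finite symmetric generating set $S$, and let $\tau$ be the canonical trace on $\CC G$. The Markov operator $|S|^{-1}\sum_{s\in S}s$ provides two invariants:
\begin{itemize}
\item its \emph{spectrum} on $\ell^2(G)$, a subset of $[-1,1]$,
\item and its \emph{spectral measure} with respect to $\tau$. The support of this measure is the spectrum, and its moments are the return probabilities.
\end{itemize}
Both of them detect amenability, by Kesten's theorem \cite{Kes}. The spectrum determines little else: Dudko and Grigorchuk \cite{DG} found a continuum of pairwise non-quasi-isometric groups with the same spectrum, see also \cite{GNP}.

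The spectral measure is a much finer invariant, since it records the exact number of relations of each length. Some coincidences can be read off from the theory of buildings. The spectral measure of a group acting simply transitively on the vertices of an $\tilde A_2$-building depends only on the order of the building \cite{CM}. There are such groups of the same order on different buildings \cite{CMSZ}, and these are not quasi-isometric \cite{KL}. However, each order yields only finitely many groups, and all of them are finitely presented. To our knowledge, it was open whether one measure can belong to infinitely many quasi-isometry classes, and whether the measure detects finite presentability. We settle both questions.

Our tool comes from the article \cite{SW} by Speicher and Weber. Let $\ee$ be the adjacency matrix of a graph. They consider quantum permutation matrices $u$ subject to the relations $\mathring R^\ee$:
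\[u_{ik}u_{jl}=\begin{cases}
u_{jl}u_{ik}&\text{if $\ee_{ij}=\ee_{kl}=1$}\\
0&\text{if $\ee_{ij}\neq\ee_{kl}$}
\end{cases}\]
These define Bichon's quantum automorphism group of the graph \cite{Bic}. Speicher and Weber show that the relations are just enough to preserve the joint distribution of identically distributed $\ee$-independent variables \cite[Thm.~2.3]{SW}. The standard generators of a right-angled Coxeter or Artin group are such variables. We let the rows and the columns of $u$ belong to \emph{different} graphs. Then $u$ carries the Markov operator of one group to that of another one. It does so over $\CC$, and this leaves room for the integral homology of the two groups to differ.

The matrices $u$ are built from the observables of Mermin and Peres \cite{Mer,Per}. In this we follow the construction of quantum isomorphic graphs by Atserias et al.\ \cite{AMR}, which is based on the parity twist of Cai, F\"urer and Immerman \cite{CFI}.

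\section{Main results}

We call two groups with given generating sets \emph{isospectral} if they have the same spectral measure. They are \emph{radially isospectral} if, in addition, they have the same growth function and the distance of the random walk from the identity has the same distribution at every time (Def.~\ref{DefIso}). Our main result is the following.

\begin{theorem}[Thm.~\ref{ThmContinuum}]
There are groups $G_\omega$, $\omega\in\{0,1\}^{\mathbb N_0}$, with Cayley graphs of degree $11$, any two of which are radially isospectral but not quasi-isometric.
\end{theorem}

Finiteness properties cannot be heard either.

\begin{theorem}[Thm.~\ref{ThmFP}]
There are two isospectral torsion-free groups such that one is finitely presented and the other is not. More generally, for every $n\geq2$ there is a group of type $F_n$ which is isospectral to a group not of type $FP_n$.
\end{theorem}

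Among hyperbolic groups, the random walk does not even determine the cohomology of the boundary.

\begin{theorem}[Thm.~\ref{ThmHyp}]
There are two hyperbolic right-angled Coxeter groups which are radially isospectral with respect to their standard generators and whose Gromov boundaries are not homeomorphic.
\end{theorem}

\section{Preliminaries on random walks and graph products}

Generating sets $S$ are finite and symmetric, and they do not contain $1$. We put $M:=\sum_{s\in S}s\in\CC G$. We denote by $B_r$ the ball of radius $r$ around $1$ and by $1_{B_r}$ its characteristic function. We view $\CC G$ as a subspace of $\ell^2(G)$, and $\tau(y)$ is the coefficient of $1$ in $y\in\CC G$.

\begin{definition}\label{DefIso}
Let $(G,S)$ and $(G',S')$ be groups with generating sets.
\begin{itemize}
\item[(a)] They are \emph{isospectral}, if $\tau(M^n)=\tau(M'^n)$ for all $n$.
\item[(b)] They are \emph{radially isospectral}, if for all $n,r\geq0$:
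\[|B_r|=|B'_r|\qquad\text{and}\qquad\langle M^n,1_{B_r}\rangle=\langle M'^n,1_{B'_r}\rangle\]
\end{itemize}
\end{definition}

Since $\tau(M^2)=|S|$, condition (a) says that the degrees and the spectral measures agree. It is the case $r=0$ of (b). The number $|S|^{-n}\langle M^n,1_{B_r}\rangle$ is the probability that the walk is in $B_r$ at time $n$. Hence radially isospectral groups also have the same drift.

Throughout, $\ee$ is a simple graph on a countable vertex set $V$, and we write $v\sim v'$ for adjacency. By $L(\ee)$ we denote its flag complex.

\begin{definition}
Let $Z$ be $\ZZ_2$ or $\ZZ$. The \emph{graph product} $Z^\ee$ is the quotient of the free product of copies $\langle z_v\rangle$ of $Z$, $v\in V$, by the relations $z_vz_{v'}=z_{v'}z_v$ for $v\sim v'$. A tuple $(v_1,\ldots,v_m)$ is \emph{reduced}, if there are no $p<r$ such that $v_p=v_r$ and $v_q\sim v_p$ for all $p<q<r$.
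\end{definition}

Thus $\ZZ_2^\ee$ is a right-angled Coxeter group and $\ZZ^\ee$ is a right-angled Artin group.

\begin{proposition}[{\cite{Gre}}]\label{NormalForm}
The nontrivial elements of $Z^\ee$ are exactly the products $z_{v_1}^{k_1}\cdots z_{v_m}^{k_m}$ with $m\geq1$, all $z_{v_i}^{k_i}\neq1$, and $(v_1,\ldots,v_m)$ reduced. In particular, induced subgraphs give rise to subgroups.
\end{proposition}

We will distinguish groups with the help of the following known results.

\begin{proposition}\label{Facts}
Let $\ee$ be finite, and put $L:=L(\ee)$ and $W:=\ZZ_2^\ee$.
\begin{itemize}
\item[(a)] \cite{Li} The abelian groups $H^n(G;\ZZ G)$ are quasi-isometry invariants of finitely generated groups $G$. No further finiteness assumption is needed.
\item[(b)] \cite[Thm.~8.5.1]{Dav} We have
\[H^n(W;\ZZ W)\cong\bigoplus_{g\in W}\tilde H^{n-1}(L_g;\ZZ),\]
where $L_g$ is the full subcomplex of $L$ obtained by deleting the clique of all $v$ with $|gz_v|<|g|$. In particular, $L_1=L$.
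\item[(c)] (Moussong, see \cite[Ch.~12]{Dav}) If $\ee$ has no induced $4$-cycle, then $W$ is hyperbolic. In this case $H^3(W;\ZZ W)\cong\check H^2(\partial W;\ZZ)$, by \cite{BM}.
\item[(d)] \cite{BB,DL} Let $\ee$ be connected. The kernel $BB(\ee)$ of $\ZZ^\ee\to\ZZ$, $z_v\mapsto1$, is generated by the elements $z_vz_{v'}^{-1}$ with $v\sim v'$. It is of type $F_n$ if and only if $L$ is $(n-1)$-connected. It is of type $FP_n$ if and only if $\tilde H_i(L;\ZZ)=0$ for all $i\leq n-1$.
\end{itemize}
\end{proposition}

\section{Quantum isomorphisms with partial commutation relations}

We begin with the version of the relations $\mathring R^\ee$ for two graphs.

\begin{definition}\label{DefQI}
Let $\ee$ and $\ee'$ be graphs on $V$ and $V'$. An \emph{$\mathring R$-isomorphism} from $\ee$ to $\ee'$ is a matrix $u=(u_{vw})_{v\in V,w\in V'}$ of projections in some $M_N(\CC)$ such that all rows and all columns sum to $1$, and:
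\begin{itemize}
\item[(R1)] $u_{vw}u_{v'w'}=u_{v'w'}u_{vw}$, if $v\sim v'$ and $w\sim w'$,
\item[(R2)] $u_{vw}u_{v'w'}=0$, if exactly one of $v\sim v'$ and $w\sim w'$ holds.
\end{itemize}
\end{definition}

The entries of a row or a column are mutually orthogonal, so only finitely many of them are nonzero. The transpose of $u$ is an $\mathring R$-isomorphism from $\ee'$ to $\ee$.

The next statement is the form of the invariance theorem of Speicher and Weber that we need. As in \cite[Sect.~8]{SW}, the proof consists in swapping neighbouring factors whenever the graph allows it.

\begin{proposition}\label{Invariance}
Let $u$ be an $\mathring R$-isomorphism from $\ee$ to $\ee'$. There is a unital $^*$-homomorphism
\[\Phi:\CC Z^\ee\to M_N(\CC)\otimes\CC Z^{\ee'},\qquad z_v\mapsto\sum_wu_{vw}\otimes z_w,\]
and we have $(\id\otimes\tau)\Phi(y)=\tau(y)1$ for all $y$.
\end{proposition}
\begin{proof}
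The element $\Phi(z_v)$ is a unitary whose $k$-th power is $\sum_wu_{vw}\otimes z_w^k$, for all $k\in\ZZ$. If $v\sim v'$, then (R2) yields:
\[\Phi(z_v)\Phi(z_{v'})=\sum_{w\sim w'}u_{vw}u_{v'w'}\otimes z_wz_{w'}\]
By (R1), this equals $\Phi(z_{v'})\Phi(z_v)$. Hence $\Phi$ exists.

Now let $g=z_{v_1}^{k_1}\cdots z_{v_m}^{k_m}\neq1$ be as in Proposition \ref{NormalForm}. Then:
\[\Phi(g)=\sum_{w_1,\ldots,w_m}u_{v_1w_1}\cdots u_{v_mw_m}\otimes z_{w_1}^{k_1}\cdots z_{w_m}^{k_m}\]
It suffices to show that $(w_1,\ldots,w_m)$ is reduced whenever its coefficient is nonzero. Assume instead that $p<r$, $w_p=w_r$, and $w_q\sim w_p$ for all $p<q<r$. We move the factor $u_{v_pw_p}$ to the right. When it stands next to $u_{v_qw_q}$, the product of the two is nonzero. So $v_p\sim v_q$ by (R2), and we may swap them by (R1). Eventually we arrive at $u_{v_pw_p}u_{v_rw_p}\neq0$, which forces $v_p=v_r$. Thus $(v_1,\ldots,v_m)$ is not reduced, a contradiction.
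\end{proof}

We apply this to semidirect products. Let $F$ be a group with generating set $T$, where $F=\{1\}$ and $T=\emptyset$ is allowed. Let $C$ be a finite set, and let $\ee$ be a graph on $F\times C$ which is invariant under left translation by $F$. We equip
\[G:=\ZZ_2^\ee\rtimes F\qquad\text{with}\qquad S:=\{z_{(1,a)}\;|\;a\in C\}\cup T.\]
Note that $u$ is \emph{not} required to be $F$-equivariant in the next proposition.

\begin{proposition}\label{Radial}
Let $(G,S)$ and $(G',S')$ arise in this way from graphs $\ee$ on $F\times C$ and $\ee'$ on $F\times C'$. Let $u$ be an $\mathring R$-isomorphism from $\ee$ to $\ee'$ with $u_{(f,a),(f',a')}=0$ for $f\neq f'$. Then $(G,S)$ and $(G',S')$ are radially isospectral.
\end{proposition}
\begin{proof}
\emph{Step 1: An isometry.}

For $\xi\in\CC^N$, $g\in\ZZ_2^\ee$ and $f\in F$ we put:
\[U(\xi\otimes gf):=\Phi(g)(\xi\otimes f)\in\CC^N\otimes\CC G'\]
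By Proposition \ref{Invariance}, we have:
\[\langle U(\xi\otimes gf),U(\eta\otimes hf')\rangle=\delta_{ff'}\langle(\id\otimes\tau)(\Phi(h^{-1}g))\xi,\eta\rangle=\delta_{ff'}\delta_{gh}\langle\xi,\eta\rangle\]
So $U:\CC^N\otimes\CC G\to\CC^N\otimes\CC G'$ is an isometry.

\emph{Step 2: The action of $U$ on words.}

Consider a word $s_1\cdots s_n$ in $S$ whose letters outside $T$ are $z_{(1,a_1)},\ldots,z_{(1,a_m)}$. Let $f_i$ be the product of the letters from $T$ preceding the $i$-th of these, and let $f$ be the product of all letters from $T$. The word equals $z_{(f_1,a_1)}\cdots z_{(f_m,a_m)}f$. Therefore
\[U(\xi\otimes s_1\cdots s_n)=\sum_{a_1',\ldots,a_m'}u_{(f_1,a_1),(f_1,a_1')}\cdots u_{(f_m,a_m),(f_m,a_m')}\xi\otimes s_1'\cdots s_n',\]
where $s_1'\cdots s_n'$ is obtained by replacing each $a_i$ by $a_i'$. We infer:
\begin{itemize}
\item[(i)] $U$ restricts to an isometry $U_r:\CC^N\otimes\ell^2(B_r)\to\CC^N\otimes\ell^2(B_r')$.
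\item[(ii)] $U(\xi\otimes M^n)=\xi\otimes M'^n$, since the columns of $u$ sum to $1$.
\item[(iii)] The $\CC^N$-valued coefficients of $U(\xi\otimes g)$ add up to $\xi$ for every $g\in G$, since the rows of $u$ sum to $1$.
\end{itemize}

\emph{Step 3: Conclusion.}

By (i), we have $|B_r|\leq|B_r'|$. The transpose of $u$ gives the converse inequality, so $U_r$ is unitary. By (iii), we have $U_r^*(\xi\otimes1_{B_r'})=\xi\otimes1_{B_r}$, and hence $U(\xi\otimes1_{B_r})=\xi\otimes1_{B_r'}$. Taking the inner product with (ii) for a unit vector $\xi$ finishes the proof.
\end{proof}

\section{Labelled graphs}

We now produce $\mathring R$-isomorphisms. Let $E$ be a finite set, covered by a family $\cL$ of three-element subsets which we call \emph{lines}. For an $\FF$-valued function $a$, we denote by $|a|\in\FF$ the sum of its values.

\begin{definition}\label{DefLabelled}
A \emph{labelled graph} is a finite graph $\ee$ with the following structure.
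\begin{itemize}
\item[(i)] There is a set of \emph{types} $\theta$. Each type has a \emph{support} $\sigma(\theta)\subset E$, which is empty, a singleton or a line. The vertices are all pairs $(\theta,a)$ with $a\in\FF^{\sigma(\theta)}$.
\item[(ii)] Each $c\in\FF^E$ acts as a graph automorphism by $c\cdot(\theta,a):=(\theta,a+c|_{\sigma(\theta)})$.
\item[(iii)] Adjacent vertices have different types, and their supports are contained in a common line.
\end{itemize}
For $\beta\in\FF^\cL$, let $V_\beta$ be the set of vertices that remain after deleting all $(\theta,a)$ such that $\sigma(\theta)$ is a line $\ell$ and $|a|\neq\beta(\ell)$. The induced subgraph on $V_\beta$ is denoted by $\ee_\beta$.
\end{definition}

We write $\ee^{(k)}$ for the graph obtained from $\ee$ by adding $k$ pairs of vertices, each new vertex being adjacent to all other vertices except its partner. It is again labelled, if we regard each new vertex as a type with empty support. The complex $L(\ee^{(k)}_\beta)$ is the $k$-fold suspension of $L(\ee_\beta)$.

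Let $O_x\in M_N(\CC)$, $x\in E$, be selfadjoint unitaries which commute within each line. For a subset $\sigma$ of a line and $c\in\FF^\sigma$, we put:
\[p_\sigma(c):=\prod_{x\in\sigma}\frac{1+(-1)^{c(x)}O_x}{2},\qquad O_\ell:=\prod_{x\in\ell}O_x\]
We define $u_{(\theta,a),(\theta,a')}:=p_{\sigma(\theta)}(a+a')$, and $u_{vw}:=0$ if $v$ and $w$ have different types.

\begin{lemma}\label{LemLabelled}
Let $\ee$ be a labelled graph.
\begin{itemize}
\item[(a)] The matrix $u$ is an $\mathring R$-isomorphism from $\ee$ to $\ee$.
\item[(b)] If $O_\ell=(-1)^{\beta(\ell)+\beta'(\ell)}$ for all $\ell$, then $u$ restricts to an $\mathring R$-isomorphism from $\ee_\beta$ to $\ee_{\beta'}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For fixed $\sigma$, the projections $p_\sigma(c)$ sum to $1$. To check (R1) and (R2), we may assume that $v,w$ have the same type, that $v',w'$ have the same type, and that $v\sim v'$ or $w\sim w'$. Both supports then lie in a line $\ell$. Viewing $\FF^\ell$ as a subgroup of $\FF^E$, we have
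\[u_{vw}=\sum_{c\in\FF^\ell:\;c\cdot v=w}p_\ell(c),\]
and likewise for $u_{v'w'}$. So these two projections commute. If their product is nonzero, then some $c$ maps $v$ to $w$ and $v'$ to $w'$, and both pairs are adjacent.

(b) We have $O_\ell\,p_\ell(c)=(-1)^{|c|}p_\ell(c)$. Hence $u_{vw}=0$, if exactly one of $v\in V_\beta$ and $w\in V_{\beta'}$ holds.
\end{proof}

In the next two examples, $X$, $Y$ and $Z$ are the Pauli matrices.

\begin{example}[{\cite{Mer}}]\label{ExTetra}
Let $E$ be the set of edges of a tetrahedron, and let the lines be the boundaries of its four faces. Let $X_i,Y_i\in M_2(\CC)^{\otimes3}$ act on the $i$-th tensor factor. We assign $X_1,X_2,X_3$ to the edges of one face, and $Y_i$ to the edge opposite to that of $X_i$. The four operators $O_\ell$ are:
\[X_1X_2X_3,\qquad X_1Y_2Y_3,\qquad Y_1X_2Y_3,\qquad Y_1Y_2X_3\]
The unit vector $\xi=(e_0^{\otimes3}+e_1^{\otimes3})/\sqrt2$ is a common eigenvector, with eigenvalues $1,-1,-1,-1$. Thus $O_\ell\xi=(-1)^{\beta(\ell)}\xi$ for some $\beta$ with $|\beta|=1$.
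\end{example}

\begin{example}[{\cite{Mer,Per}}]\label{ExSquare}
Let $E$ be a $3\times3$ array, and let the lines be its rows and columns. Put $\beta_0:=0$, and let $\beta_1$ be the characteristic function of the third column. Consider the following two choices of $O_x\in M_4(\CC)$:
\[\begin{pmatrix}X\otimes1&1\otimes X&X\otimes X\\1\otimes Z&Z\otimes1&Z\otimes Z\\X\otimes Z&Z\otimes X&Y\otimes Y\end{pmatrix},\qquad
\begin{pmatrix}Z\otimes1&1\otimes Z&Z\otimes Z\\1\otimes Z&Z\otimes Z&Z\otimes1\\Z\otimes Z&Z\otimes1&1\otimes Z\end{pmatrix}\]
We have $O_\ell=(-1)^{\beta_1(\ell)}$ for the first one and $O_\ell=1$ for the second one. So for every labelled graph and all $i,i'\in\{0,1\}$, we obtain an $\mathring R$-isomorphism from $\ee_{\beta_i}$ to $\ee_{\beta_{i'}}$ over $M_4(\CC)$. In both cases all $O_x$ have trace zero.
\end{example}

\section{Finite presentability}

In this section, $E$ and $\cL$ are as in Example \ref{ExTetra}. Let $P$ be the regular cell complex consisting of
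\begin{itemize}
\item the four vertices of the tetrahedron,
\item two parallel copies $x_0,x_1$ of each edge $x\in E$,
\item and a triangle with sides $x_{a(x)}$, $x\in\ell$, for each $\ell\in\cL$ and $a\in\FF^\ell$.
\end{itemize}
Let $\ee$ be the $1$-skeleton of its barycentric subdivision. This is a labelled graph whose types are the vertices, edges and faces of the tetrahedron. The complex $L(\ee_\beta)$ is the barycentric subdivision of the subcomplex $P_\beta$ which keeps only the triangles with $|a|=\beta(\ell)$.

\begin{lemma}\label{LemPi}
The complex $P_\beta$ is connected. We have $\pi_1(P_\beta)=\ZZ_2$ if $|\beta|=0$, and $\pi_1(P_\beta)=\{1\}$ if $|\beta|=1$.
\end{lemma}
\begin{proof}
We number the vertices $0,1,2,3$ and collapse the tree of the edges $0i$ with label $0$. Let $j_i$ be the class of the edge from $0$ to $i$ with label $1$. For $1\leq i<k\leq3$, let $g_{ik,e}$ be the class of the edge from $i$ to $k$ with label $e$. The four triangles over the face $0ik$ give the relations:
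\[j_i^{\,s}\,g_{ik,\,s+t+\beta(0ik)}=j_k^{\,t},\qquad s,t\in\{0,1\}\]
They say precisely that all $j_i$ are equal to one element $j$, that $j^2=1$, and that $g_{ik,e}=j^{e+\beta(0ik)}$. Each triangle over the face $123$ then gives the relation $j^{|\beta|}=1$.
\end{proof}

Lemma \ref{LemLabelled}(b) does not apply here, since the operators $O_\ell$ are not scalar. However, Proposition \ref{Invariance} holds on the level of operators, so a common eigenvector will do.

\begin{theorem}\label{ThmFP}
Let $n\geq2$, and let $\beta$ be as in Example \ref{ExTetra}. The torsion-free groups $BB(\ee^{(n-2)}_0)$ and $BB(\ee^{(n-2)}_\beta)$ are isospectral with respect to the generators $z_vz_{v'}^{-1}$, $v\sim v'$. The second one is of type $F_n$, while the first one is not of type $FP_n$. For $n=2$, exactly one of them is finitely presented.
\end{theorem}
\begin{proof}
By Lemma \ref{LemPi}, the $(n-2)$-fold suspension of $P_\beta$ is $(n-1)$-connected, whereas that of $P_0$ has $H_{n-1}=\ZZ_2$. So the finiteness properties follow from Proposition \ref{Facts}(d).

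Both groups are subgroups of the torsion-free group $\ZZ^{\ee^{(n-2)}}$. The elements $z_vz_{v'}^{-1}$ are nontrivial and pairwise distinct, as one sees in the abelianization. Let $M_0$ and $M_\beta$ be the sums of the respective generators. Let $u$ be the $\mathring R$-isomorphism from $\ee^{(n-2)}$ to itself given by Example \ref{ExTetra}, and put $q_w:=\sum_{v\in V_0}u_{vw}$. By (R2), we may trade the condition $v\sim v'$ for $w\sim w'$ in the following sum:
\[\Phi(M_0)=\sum_{\substack{v,v'\in V_0\\v\sim v'}}\;\sum_{w,w'}u_{vw}u_{v'w'}\otimes z_wz_{w'}^{-1}=\sum_{w\sim w'}q_wq_{w'}\otimes z_wz_{w'}^{-1}\]
If $w=(\theta,a)$ and $\sigma(\theta)$ is a line $\ell$, then $q_w=\frac12(1+(-1)^{|a|}O_\ell)$. Otherwise $q_w=1$. Hence $q_w\xi=\xi$ for $w\in V_\beta$, and $q_w\xi=0$ for $w\notin V_\beta$. We infer $\Phi(M_0)(\xi\otimes y)=\xi\otimes M_\beta y$ for all $y$. Proposition \ref{Invariance} now yields, for all $m$:
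\[\tau(M_0^m)=\langle\Phi(M_0)^m(\xi\otimes1),\xi\otimes1\rangle=\tau(M_\beta^m)\qedhere\]
\end{proof}

\section{Hyperbolic groups}

From now on, $E$, $\cL$, $\beta_0$ and $\beta_1$ are as in Example \ref{ExSquare}. We fix an order on each line.

\subsection{A pair of $2$-complexes}

Let $P$ be the presentation complex with generators $j$, $x_e$, $y_{x,e}$ and $y_{\ell,a}$, where $x\in E$, $e\in\FF$, $\ell\in\cL$ and $a\in\FF^\ell$, and with relators:
\[R_*:=j^2,\qquad R_{x,e}:=x_e\,x_{e+1}\,j\,y_{x,e}^2,\qquad R_{\ell,a}:=\Big(\prod_{x\in\ell}x_{a(x)}\Big)y_{\ell,a}^2\]
Let $P_\beta$ be the subcomplex which omits $y_{\ell,a}$ and $R_{\ell,a}$ whenever $|a|\neq\beta(\ell)$.

\begin{lemma}\label{LemOrderFour}
The group $H^2(P_{\beta_0};\ZZ)$ is annihilated by $2$, whereas $H^2(P_{\beta_1};\ZZ)$ contains an element of order $4$.
\end{lemma}
\begin{proof}
The group $H^2(P_\beta;\ZZ)$ is generated by the cochains $r_*,r_{x,e},r_{\ell,a}$ dual to the $2$-cells of $P_\beta$. There is one relation for each $1$-cell:
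\begin{align*}
&y_{x,e},\ y_{\ell,a}:&&2r_{x,e}=0,\qquad 2r_{\ell,a}=0\\
&x_e:&&r_{x,0}+r_{x,1}+\sum_{\ell\ni x}\;\sum_{a:\,a(x)=e}r_{\ell,a}=0\\
&j:&&2r_*+\rho=0,\qquad\text{where }\rho:=\sum_{x,e}r_{x,e}
\end{align*}
Let $Q$ be the $\FF$-vector space spanned by the $r_{x,e}$ and $r_{\ell,a}$, modulo the relations of the $x_e$. Then $H^2(P_\beta;\ZZ)=(Q\oplus\ZZ)/\ZZ(\rho,2)$. If $\rho=0$ in $Q$, this group is annihilated by $2$. Otherwise $r_*$ has order $4$.

Now, $\rho=0$ in $Q$ means that $\rho$ is a linear combination of the relations of the $x_e$, say with coefficients $t(x,e)\in\FF$. Comparing coefficients, this amounts to:
\[t(x,0)+t(x,1)=1,\qquad\sum_{x\in\ell}t(x,a(x))=0\quad\text{whenever }|a|=\beta(\ell)\]
Equivalently, $t(x,e)=t(x,0)+e$ and $\sum_{x\in\ell}t(x,0)=\beta(\ell)$ for all $\ell$. This is solvable for $\beta_0$. It is not solvable for $\beta_1$: Every $x$ lies in two lines, so summing over $\ell$ would give $0=1$.
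\end{proof}

\subsection{The triangulation}

The second barycentric subdivision of $P$ is a simplicial complex. We subdivide it once more, following Dranishnikov \cite{Dra}, see also \cite{PS}. Each edge receives a midpoint. Each triangle receives three mutually adjacent inner vertices, one for each corner, and the inner vertex of a corner is joined to this corner and to the midpoints of the two edges at it. For any $2$-dimensional simplicial complex, the result is a flag complex without induced $4$-cycles. For the rest of the article, $\ee$ denotes the $1$-skeleton of this triangulation of $P$.

\begin{lemma}\label{LemTriangulation}
The graph $\ee$ is labelled, and $L(\ee_\beta)$ is a triangulation of $P_\beta$.
\end{lemma}
\begin{proof}
An element $c\in\FF^E$ acts on the generators by fixing $j$ and by translating the indices $e$ and $a$ by $c(x)$ and $c|_\ell$. It permutes the relators letter by letter. So it acts on $P$ and on the triangulation, and it fixes a cell pointwise as soon as it preserves it. We take the orbits of vertices as types. A vertex in an open cell with index $(x,e)$ has support $\{x\}$ and label $e$. A vertex in an open cell with index $(\ell,a)$ has support $\ell$ and label $a$. All other vertices have empty support. This gives (i) and (ii) of Definition \ref{DefLabelled}.

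Every simplex of the triangulation lies in a simplex $\Delta$ of the first barycentric subdivision. Such a $\Delta$ lies in a closed cell of $P$, and it meets at most one open cell of each dimension. This gives (iii). Moreover, $\Delta\cap P_\beta$ is a face of $\Delta$. Hence a simplex with all its vertices in $P_\beta$ lies in $P_\beta$.
\end{proof}

\subsection{The Coxeter groups}

For $k\geq0$ and $i\in\{0,1\}$, let $W_{k,i}$ be the right-angled Coxeter group of the graph $\ee^{(k)}_{\beta_i}$.

\begin{lemma}\label{LemCohomology}
The group $H^n(W_{k,i};\ZZ W_{k,i})$ is torsion-free for $n\neq k+3$. For $n=k+3$, it contains an element of order $4$ if and only if $i=1$.
\end{lemma}
\begin{proof}
We use Proposition \ref{Facts}(b). A clique contains at most one vertex of each of the $k$ new pairs. So each $L_g$ is either a cone or the $k$-fold suspension of a subcomplex $L'$ of $L(\ee_{\beta_i})$. The corresponding summand is zero or $\tilde H^{n-k-1}(L';\ZZ)$. Since $\dim L'\leq2$, it is torsion-free unless $n=k+3$.

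For $n=k+3$, the restriction $H^2(P_{\beta_i};\ZZ)\to H^2(L';\ZZ)$ is surjective, because there are no $3$-cells. For $g=1$, the summand is $H^2(P_{\beta_i};\ZZ)$ itself. Now apply Lemma \ref{LemOrderFour}.
\end{proof}

\begin{theorem}\label{ThmHyp}
The groups $W_{0,0}$ and $W_{0,1}$ are hyperbolic, and they are radially isospectral with respect to their standard generators. The group $\check H^2(\partial W_{0,i};\ZZ)$ contains an element of order $4$ for $i=1$, but not for $i=0$. In particular, the boundaries are not homeomorphic.
\end{theorem}
\begin{proof}
The groups are radially isospectral by Example \ref{ExSquare} and Proposition \ref{Radial} with $F=\{1\}$. The graphs $\ee_{\beta_i}$ have no induced $4$-cycles, so the remaining assertions follow from Proposition \ref{Facts}(c) and Lemma \ref{LemCohomology}.
\end{proof}

\section{A continuum of isospectral groups}

Given $\omega\in\{0,1\}^{\mathbb N_0}$, we embed all groups $W_{k,\omega_k}$, $k\geq0$, into one finitely generated group. The embedding is a variant of the one of Higman, Neumann and Neumann \cite{HNN}, chosen such that it respects the types.

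\subsection{Definition of $G_\omega$}

We regard the types of the graphs $\ee^{(k)}$ as distinct for distinct $k$, and we number all of them by $n=1,2,\ldots$, independently of $\omega$. Put $C_m:=\FF^m$ for $m=0,1,2$. The labels of type $n$ occurring in $\ee^{(k)}_{\beta_i}$ are identified with some $C_{m(n)}$. Here, if the support is a line, we record only the first two coordinates of the label, as they determine the third one. Thus the vertices of the disjoint union of the graphs $\ee^{(k)}_{\beta_{\omega_k}}$ are the pairs $(n,a)$ with $a\in C_{m(n)}$.

\begin{definition}
Let $F$ be the free group on $b$ and $d$. Put $w_n:=d^{-n}b^n$ and $C:=C_0\sqcup C_1\sqcup C_2$. The graph $\Gamma_\omega$ on $F\times C$ has the edges:
\[(fw_n,a)\sim(fw_{n'},a')\qquad\text{for }f\in F\text{ and }(n,a)\sim(n',a')\]
We define $G_\omega:=\ZZ_2^{\Gamma_\omega}\rtimes F$, with the generating set consisting of $b^{\pm1}$, $d^{\pm1}$ and the seven involutions $z_a:=z_{(1,a)}$, $a\in C$.
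\end{definition}

We call the sets $\{f\}\times C_m$ \emph{fibres}. For $f\in F$ and $k\geq0$, the fibres $\{fw_n\}\times C_{m(n)}$, where $n$ runs through the types of $\ee^{(k)}$, form the \emph{block} $(f,k)$. The graph $\Gamma_\omega$ is the union of copies of the graphs $\ee^{(k)}_{\beta_{\omega_k}}$, one on each block. Fibres and blocks do not depend on $\omega$.

\begin{lemma}\label{LemForest}
The incidence graph of fibres and blocks is a forest.
\end{lemma}
\begin{proof}
A cycle consists of distinct blocks $(f_1,k_1),\ldots,(f_r,k_r)$, $r\geq2$, and types $n_i\neq n_i'$ of $\ee^{(k_i)}$ such that $f_iw_{n_i'}=f_{i+1}w_{n_{i+1}}$, with indices modulo $r$. We have $n_i'\neq n_{i+1}$, since consecutive blocks would coincide otherwise. Multiplying the equations yields:
\[1=w_{n_1'}w_{n_2}^{-1}\cdots w_{n_r'}w_{n_1}^{-1}=d^{-n_1'}b^{n_1'-n_2}d^{n_2-n_2'}b^{n_2'-n_3}\cdots b^{n_r'-n_1}d^{n_1}\]
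This is impossible in $F$, as all exponents are nonzero.
\end{proof}

\subsection{The random walk on $G_\omega$}

\begin{proposition}\label{PropSame}
The groups $G_\omega$ and $G_{\omega'}$ are radially isospectral for all $\omega,\omega'$.
\end{proposition}
\begin{proof}
\emph{Step 1: A single block.}

Example \ref{ExSquare} provides an $\mathring R$-isomorphism $u^{(k)}$ from $\ee^{(k)}_{\beta_{\omega_k}}$ to $\ee^{(k)}_{\beta_{\omega'_k}}$ over $M_4(\CC)$. Its entries between vertices of type $n$ are of the form $q(a+a')$, $a,a'\in C_{m(n)}$. Here the $q(c)$ are $2^{m(n)}$ projections with sum $1$, and they have \emph{equal rank}. This is clear for $m(n)=0$. For $m(n)=1$, they are the spectral projections of some $O_x$, which has trace zero. For $m(n)=2$, they are the joint spectral projections of the first two operators $O_x,O_{x'}$ of a line $\{x,x',x''\}$, and $O_x$, $O_{x'}$ and $O_xO_{x'}=\pm O_{x''}$ have trace zero.

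Any two such families $(q(c))_{c\in C_m}$ are conjugate under a unitary in $M_4(\CC)$.

\emph{Step 2: Gluing the blocks.}

We define a matrix $u$ indexed by $F\times C$ whose entries between different fibres are zero. In each tree of the forest of Lemma \ref{LemForest}, we choose one block $(f,k)$ and use $u^{(k)}$ on it. Then we proceed outwards. Each new block $(f',k')$ shares exactly one fibre with the blocks treated before. By Step 1, we may conjugate all entries of $u^{(k')}$ by one unitary such that the result agrees with $u$ on this fibre. We use this conjugate on the new block.

\emph{Step 3: The relations.}

The rows and columns of $u$ sum to $1$. For (R1) and (R2), we may assume that $v,w$ lie in one fibre, that $v',w'$ lie in one fibre, and that at least one of the pairs $v,v'$ and $w,w'$ is adjacent. The two fibres are then distinct and belong to a common block $(f,k)$. This block is unique by Lemma \ref{LemForest}. So all edges of $\Gamma_\omega$ and of $\Gamma_{\omega'}$ between the two fibres come from it, and the relations follow from those of $u^{(k)}$. We conclude by Proposition \ref{Radial}.
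\end{proof}

\subsection{The cohomology of $G_\omega$}

\begin{proposition}\label{PropDifferent}
The group $H^{k+3}(G_\omega;\ZZ G_\omega)$ contains an element of order $4$ if and only if $\omega_k=1$.
\end{proposition}
\begin{proof}
\emph{Step 1: $G_\omega$ as an amalgamated free product.}

By definition, $G:=G_\omega$ is generated by $b$, $d$ and the $z_a$, with the defining relations:
\[z_a^2=1,\qquad[w_nz_aw_n^{-1},\,w_{n'}z_{a'}w_{n'}^{-1}]=1\quad\text{for }(n,a)\sim(n',a')\]
Consider the free products:
\[A:=\langle d\rangle*W_{0,\omega_0}*W_{1,\omega_1}*\cdots,\qquad B:=\langle b\rangle*\big(\mathop{\ast}_{a\in C}\langle z_a\rangle\big)\]
Let $K$ be the free product of copies of $\ZZ_2$ indexed by the pairs $(n,a)$. We map its generators to $d^nz_{(n,a)}d^{-n}\in A$ and to $b^nz_ab^{-n}\in B$.

Both maps are injective. Indeed, the kernel of $A\to\langle d\rangle$ is the free product of the conjugates of $W_{0,\omega_0}*W_{1,\omega_1}*\cdots$ by the powers of $d$. Moreover, vertices of the same type are not adjacent, so they generate a free product of copies of $\ZZ_2$. The argument for $B$ is the same.

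In $A*_KB$ we have $z_{(n,a)}=w_nz_aw_n^{-1}$. Eliminating these generators, we obtain the above presentation. Hence $G\cong A*_KB$.

\emph{Step 2: The Mayer--Vietoris sequence.}

All cohomology groups in this step have coefficients in $\ZZ G$. In degrees at least $2$, the cohomology of a free product is the direct product of the cohomology groups of its factors. In these degrees, the cohomology of $\ZZ$ vanishes, and so does that of $\ZZ_2$, since $\ZZ G$ is a free module over it. Thus $H^n(K)=H^n(B)=0$ for $n\geq2$. For $n\geq3$, the Mayer--Vietoris sequence yields:
\[H^n(G)\cong H^n(A)\cong\prod_{l\geq0}H^n(W_{l,\omega_l})\]
Each $W=W_{l,\omega_l}$ is of type $FP_\infty$. So $H^n(W;\ZZ G)$ is a direct sum of copies of $H^n(W;\ZZ W)$, one for each coset. Now let $n=k+3$. By Lemma \ref{LemCohomology}, the factors with $l\neq k$ are torsion-free, and the factor with $l=k$ contains an element of order $4$ if and only if $\omega_k=1$.
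\end{proof}

\begin{theorem}\label{ThmContinuum}
The groups $G_\omega$, $\omega\in\{0,1\}^{\mathbb N_0}$, are pairwise radially isospectral and pairwise not quasi-isometric. In particular, a single spectral measure belongs to a continuum of quasi-isometry classes.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{PropSame}. By Propositions \ref{PropDifferent} and \ref{Facts}(a), the quasi-isometry class of $G_\omega$ determines $\omega$.
\end{proof}

\section{Open questions}

We close with some problems that our method leaves open.

\subsection{About amenable groups}

All our groups contain nonabelian free subgroups, whereas the examples in \cite{DG} include amenable ones. Can one spectral measure belong to infinitely many quasi-isometry classes of amenable groups?

\subsection{About finitely presented groups}

Theorem \ref{ThmContinuum} combines infinitely many independent twists, and the presentations we use are infinite. Can one spectral measure belong to infinitely many quasi-isometry classes of finitely presented groups?

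\subsection{About other invariants}

The groups of Theorem \ref{ThmHyp} are both hyperbolic. Can a hyperbolic group be isospectral to a group which is not hyperbolic? Furthermore, the isometry $U$ of Proposition \ref{Radial} controls the growth and the drift, but it does not match the individual transition probabilities. We do not know whether the groups $G_\omega$ have the same asymptotic entropy.

\end{document}
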